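# Eight Inequalities Without Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass showed that the bijections which follow constructively from $X=1+X^2$ are very explicit and are governed by a decidable algebra. We ask what remains of this for arbitrary finite systems of polynomial inequalities between infinite sets, in classical set theory without choice. Explicitness survives: if ZF with dependent choice proves that an injection exists, then a bounded number of case distinctions gives an injection into finitely many copies of the target. The algebra does not survive. Our main theorem exhibits eight quadratic inequalities whose polynomial consequences form a complete recursively enumerable set. Thus the arithmetic of infinite cardinals without choice is undecidable, already for implications between equations. The same holds for countable Borel equivalence relations.

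## Introduction

Blass [4] proved that the following conditions on polynomials $P$ and $Q$ are equivalent: a bijection $P(X)\to Q(X)$ provably exists, in intuitionistic set theory, whenever $X\cong1+X^2$; there is a very explicit such bijection; and $P=Q$ follows from $X=1+X^2$ by semiring algebra. The last condition is decidable. Gates [10] and Fiore and Leinster [9] extended parts of this picture to other equations $X=R(X)$. Blass also showed that his theorem fails in classical ZF, because of the Cantor–Schröder–Bernstein theorem.

The general question behind this work is which comparisons between sums and products of infinite sets follow from which others. With the axiom of choice, both operations are just the maximum. Without it, the question belongs to the cardinal arithmetic of Lindenbaum and Tarski [17]. Its quantifier-free additive part has a complete algebraic description; see [13]. Undecidability is known to arise from more complicated quantification [5]. It also arises, through Hilbert's tenth problem, from finite or Dedekind-finite cardinals; see [8], and see [7] for a related question of Friedman. Neither source applies to implications between equations in Dedekind-infinite cardinals.

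We show that these implications are undecidable, although the provable ones have very explicit witnesses, up to a finite factor. Section 1 gives a small example, and Section 2 shows that semiring algebra misses it. Section 3 gives a criterion for the existence of very explicit injections. Section 4 uses it to extract them from classical existence proofs. Section 5 contains the main theorem.

A *polynomial* will be a nonzero element of $\mathbb N[X_1,\dots,X_k]$ without constant term. (Constant terms have no effect on Dedekind-infinite cardinals.) We write it as a sum of monomials, with repetitions, and call the occurrences of monomials its *tags*. For sets $X_1,\dots,X_k$, always regarded as disjoint, $P(X)$ is the set of *$P$-tuples*. Such a tuple consists of a tag together with one element, of the appropriate set, for each factor of that monomial.

A *system* $\mathcal E$ is a finite list of formal inequalities $L_e\le R_e$ between polynomials. A cardinal $X$ is *idemmultiple* if $X\ne0$ and $X+X=X$. Such a cardinal is Dedekind-infinite. DC denotes the axiom of dependent choice. We work in ZFC, and in statements about provability we assume that ZFC proves no false $\Sigma^0_1$ sentence.

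## 1. A Very Explicit Injection

In our first theorem, the indices $i,j,a,b$ range over $\{0,1\}$ and congruences are modulo 2.

**Theorem 1.** *From the four inequalities $X\le A_{i0}+A_{i1}$ and $Y\le B_{j0}+B_{j1}$ one obtains a very explicit injection witnessing*
$$XY\le\sum_{a+b\not\equiv ij}A_{ia}B_{jb}.$$

We first say what "very explicit" means for a general system $\mathcal E$. A *solution* of $\mathcal E$ consists of sets $X_i$, base points $o_i\in X_i$, and injections $\theta_e:L_e(X)\to R_e(X)$.

A *very explicit function* from $P$ to $Q$ is given by a finite branching program of the following kind. It branches on the tag of its input, and starts with the components of the input and the base points in hand. At each step it assembles an $L_e$-tuple from elements in hand and applies $\theta_e$. It then branches on the tag of the result and takes the components of the result in hand as well. At the end of each branch it outputs a $Q$-tuple of elements in hand.

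The program does not depend on the solution, and it has no loops and no equality tests. It is a *very explicit injection* if it is injective in every solution. As in [4], only a bounded number of case distinctions is ever made.

*Proof of Theorem 1.* Given $(x,y)$, apply both injections to $x$ and both to $y$. This produces elements $x_i\in A_{ia_i}$ and $y_j\in B_{jb_j}$. The four congruences $a_i+b_j\equiv ij$ cannot all hold, since their sum is $0\equiv1$. Output $(x_i,y_j)$ for the first $(i,j)$ at which the congruence fails. The tag of the output records $i$ and $j$, so the output determines $x$ and $y$. ∎

The parity argument is the one behind the Bell inequality of Clauser, Horne, Shimony and Holt [6], in the logical form of [1]. The two factors of a Cartesian product act as two parties who cannot communicate: the answer $a_i$ does not depend on which question is put to $y$.

## 2. Algebra

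We now give the algebraic method generous rules and show that it still cannot prove Theorem 1. Let $\preceq$ be the least preorder on the whole semiring $\mathbb N[X_1,\dots,X_k]$ that is compatible with both operations and satisfies
$$L_e\preceq R_e,\qquad 0\preceq1,\qquad 1+1\preceq1,\qquad 1\preceq X_i .$$
For polynomials in our sense this calculus is sound for idemmultiple cardinals, as one sees by multiplying everything by $\aleph_0$. It is also closed under the familiar additive cancellation laws. Thus $nP\preceq nQ$ implies $P\preceq Q$ for $n\ge1$, and so do $P+R\preceq Q+R$ and $R\preceq nQ$ together.

**Theorem 2.** *The relation $\preceq$ is decidable for every system. For the system of Theorem 1, it does not yield the conclusion of that theorem.*

*Proof.* Say that an element of the semiring *meets* a set $I$ of monomials if one of its monomials lies in $I$. Call $I$ *stable* if it is closed under multiplication by variables and if, for every $e$ and every monomial $m$, whenever $mL_e$ meets $I$ so does $mR_e$. We claim that $P\preceq Q$ exactly when every stable set met by $P$ is met by $Q$.

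Consider the relation "for all monomials $m$ and stable $I$, if $mP$ meets $I$ then $mQ$ meets $I$." It is a compatible preorder containing the generators of $\preceq$, which proves one direction. For the other, $\{m:m\not\preceq Q\}$ is stable and is not met by $Q$. If it is not met by $P$, then $P\preceq Q$.

By Dickson's lemma, a stable set is the set of multiples of finitely many monomials. Stability of a set given in this way can be tested, since exponents of $m$ beyond the largest exponent in the generators make no difference. Hence both $\preceq$ and its complement are recursively enumerable.

For the last assertion, let $I$ consist of the multiples of $XY$, of each $XB_{jb}$, of each $A_{ia}Y$, and of each $A_{ia}B_{jb}$ with $a+b\equiv ij$. Suppose $mX\in I$ and $m\notin I$. Then $m$ contains $Y$ or some $B_{jb}$. In either case, for each $i$ there is an $a$ with $mA_{ia}\in I$. The inequalities for $Y$ are symmetric, so $I$ is stable. It contains $XY$ and no monomial from the right side of Theorem 1. ∎

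This set $I$ encodes the nonlocal box of Popescu and Rohrlich [19]. The algebra allows an answer to depend on the entire monomial in which a variable occurs. An actual injection sees only its own arguments.

## 3. Families of Sets and Very Explicit Injections

We introduce two notions that respect this distinction.

A *family* is a nonempty countable collection of subsets of $\omega$. Put
$$\mathcal S+\mathcal T=\mathcal S\cup\mathcal T,\qquad \mathcal S\mathcal T=\{s\cup t:s\in\mathcal S,\ t\in\mathcal T\}.$$
Write $\mathcal S\le\mathcal T$ if every member of $\mathcal S$ is included in a member of $\mathcal T$.

In a solution of $\mathcal E$, call a set $C$ of elements *closed* if, whenever it contains all components of $\theta_e(\vec a)$, it contains all components of $\vec a$. The *closure* of a tuple is the least closed set containing its components. A tuple *determines* another if its closure contains all components of the other. This relation is transitive.

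**Theorem 3.** *For a system $\mathcal E$ and polynomials $P$ and $Q$, each of the following statements implies the next.*

- (a) *All families $\mathcal S_1,\dots,\mathcal S_k$ that satisfy $\mathcal E$ satisfy $P\le Q$.*
- (b) *In every countable solution of $\mathcal E$, every $P$-tuple is determined by some $Q$-tuple.*
- (c) *For some $n$ there is a very explicit injection from $P$ to $nQ$.*

*If* (b) *fails in a finite solution, then* (a) *fails for families of subsets of a finite set.*

The proof of Theorem 4 will show that the three statements are equivalent.

*Proof.* Consider a countable solution, and let $U$ be the set of closures of its $Q$-tuples. We identify $U$ with a subset of $\omega$; it is finite if the solution is. For an element $x$ let
$$s(x)=\{C\in U:x\notin C\},$$
and for a tuple let $s(\vec a)$ be the union of these sets over its components. Put $\mathcal S_i=\{s(x):x\in X_i\}$. The value of any polynomial $R$ at these families is then $\{s(\vec a):\vec a\in R(X)\}$.

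Since the members of $U$ are closed, $s(\vec a)\subseteq s(\theta_e(\vec a))$. So the families satisfy $\mathcal E$. Suppose they satisfy $P\le Q$. For a $P$-tuple $\vec a$, take a $Q$-tuple $\vec b$ with $s(\vec a)\subseteq s(\vec b)$. The closure of $\vec b$ does not belong to $s(\vec b)$, and hence does not belong to $s(\vec a)$. Thus $\vec b$ determines $\vec a$. This proves the first implication and the final assertion.

Now assume (b). Inputs with different tags can be sent to different copies of $Q$, so we fix one tag of $P$. Let $\vec v$ be a tuple of distinct symbols with this tag. We define *terms* recursively, each term having one of the sorts $X_i$.

The components of $\vec v$ are terms, and so are symbols $o_1,\dots,o_k$. If $\vec t$ is an $L_e$-tuple of terms, $\beta$ is a tag of $R_e$, and $j$ is a position in the monomial $\beta$, then $\theta_{e,\beta,j}(\vec t\,)$ is a term. Its sort is the variable in that position.

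Call the pair $(e,\vec t\,)$ a *question*. A *strategy* $\sigma$ assigns to every question $(e,\vec t\,)$ a tag of $R_e$. The strategies form a product of finite sets, hence a compact space. A term is a *$\sigma$-term* if each $\theta_{e,\beta,j}(\vec t\,)$ occurring in it has $\beta=\sigma(e,\vec t\,)$.

The $\sigma$-terms form a countable solution $M_\sigma$, in which $\theta_e(\vec t\,)$ has tag $\beta=\sigma(e,\vec t\,)$ and components $\theta_{e,\beta,j}(\vec t\,)$. This map is injective because every monomial has at least one factor. By (b), some $Q$-tuple $\vec q_\sigma$ determines $\vec v$ in $M_\sigma$.

The strategies $\rho$ for which $\vec q_\sigma$ consists of $\rho$-terms form a neighborhood of $\sigma$. Finitely many of these neighborhoods cover the space. Let them belong to $\sigma_1,\dots,\sigma_n$, with tuples $\vec q_1,\dots,\vec q_n$.

Given any solution and an input $\vec a$, we evaluate terms as follows. The tuple $\vec v$ has value $\vec a$, and the $o_i$ denote the base points. The term $\theta_{e,\beta,j}(\vec t\,)$ has a value if $\vec t$ has one and $\theta_e$ sends it to a tuple with tag $\beta$. In that case its value is the $j$th component of that tuple. Our program tries to evaluate $\vec q_1,\dots,\vec q_n$ in turn. If $\vec q_i$ is the first to have a value, it outputs this value in the $i$th copy of $Q$.

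Some attempt succeeds. Indeed, choose a strategy $\rho$ that gives the actual tag for every question whose terms have values. By induction all $\rho$-terms have values, and one of the $\vec q_i$ consists of $\rho$-terms.

Finally, suppose two inputs have the same output, in the $i$th copy. Let $C$ be the set of $\sigma_i$-terms that have values, and equal values, at both inputs. Because the maps $\theta_e$ of the given solution are injective, $C$ is closed in $M_{\sigma_i}$. It contains the components of $\vec q_i$, and therefore those of $\vec v$. So the inputs are equal. ∎

*Remark.* Once this program has been found, its correctness is constructive. Only finitely many questions occur in the $\vec q_i$, and $\vec v$ is recovered from each $\vec q_i$ by finitely many appeals to the injectivity of the $\theta_e$.

## 4. Classical Set Theory

Besides cardinals, we consider Borel equivalence relations on standard Borel spaces, with disjoint sum and Cartesian product, as in [16]. For these, $\le$ means Borel reducibility, and *idemmultiple* means that the space is nonempty and $X+X\le X$. Such a relation is *countable* if all its classes are.

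**Theorem 4.** *For a system $\mathcal E$ and polynomials $P$ and $Q$, the following are equivalent.*

1. *For some $n$ there is a very explicit injection from $P$ to $nQ$.*
2. *ZF proves that all idemmultiple cardinals satisfying $\mathcal E$ satisfy $P\le Q$.*
3. *ZF+DC proves that, for all such cardinals, there is a surjection from $Q(X)$ onto $P(X)$.*
4. *All idemmultiple Borel equivalence relations satisfying $\mathcal E$ satisfy $P\le Q$.*

Two consequences deserve mention before the proof. First, if ZF+DC derives $P\le Q$ from $\mathcal E$ for all infinite cardinals, then (3) holds, and hence so does (1). For such cardinals the theorem loses the finite factor $n$.

Second, suppose that $\mathcal E$ includes the inequalities $X_i+X_i\le X_i$. Then $nQ$ injects very explicitly into $Q$, and the factor disappears. So whenever ZF+DC proves that a bijection exists, one can be obtained from two very explicit injections by a single application of the Cantor–Schröder–Bernstein theorem. For these systems, the obstacle that Blass found in classical logic is the only one.

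We need a large supply of independent objects. The constructions below are of a standard kind, used to embed partial orders into the cardinals [14] and into the Borel equivalence relations [2].

**Lemma 1.** *Both in a suitable symmetric extension satisfying ZF+DC and among the Borel equivalence relations, there are nonempty objects $W_s$, for $s\subseteq\omega$, with the following properties.*

- (i) *If $s\subseteq t$, then $W_s\le W_t$.*
- (ii) *$W_sW_t\le W_{s\cup t}\le W_sW_t$.*
- (iii) *If $W_s\le\sum_{j\in\omega}W_{t_j}$, then $s\subseteq t_j$ for some $j$.*

*In the symmetric extension,* (iii) *holds even if we assume only that a subset of the sum maps onto $W_s$. In the Borel case, $W_s$ is a countable relation when $s$ is finite.*

*Proof.* In both cases we put $W_s=\prod_{d\in s}F_d$, where the $F_d$ are nonempty and $F_d^2\le F_d$. This gives (i) and (ii).

For sets, force with the countable partial functions from $\omega\times\omega_1\times\omega_1$ to $2$. This adds distinct subsets $a_{d,\alpha}$ of $\omega_1$, for $(d,\alpha)\in\omega\times\omega_1$. Use the permutations of $\omega\times\omega_1$ that preserve the first coordinate, with countable supports. The forcing is countably closed and the filter of subgroups is countably complete, so the symmetric extension satisfies DC [15].

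Let $F_d$ be the set of $\omega$-sequences from $\{a_{d,\alpha}:\alpha<\omega_1\}$. No countable sequences of ordinals are added. So the elements of $W_s$ correspond to the ground-model functions $s\times\omega\to\omega_1$, and each has a canonical name with countable support.

Suppose $f$ maps a subset of $\sum_jW_{t_j}$ onto $W_s$, and let $D$ be a countable support of a name $\dot f$ for it. Choose $\alpha$ with $(d,\alpha)\notin D$ for all $d$, and let $x\in W_s$ correspond to the constant function $\alpha$. Take $y$ in some $W_{t_j}$ with $f(y)=x$, and a condition $p$ forcing that $\dot f$ is a function with $\dot f(\dot y)=\dot x$.

If there is a $d\in s\setminus t_j$, choose $\beta\ne\alpha$ such that $(d,\beta)$ is outside $D$ and is not mentioned by $p$. The transposition $\pi$ of $(d,\alpha)$ and $(d,\beta)$ fixes $\dot f$ and $\dot y$, and $\pi p$ is compatible with $p$. Their union forces $\dot x=\pi\dot x$, hence $a_{d,\alpha}=a_{d,\beta}$. This contradiction proves (iii).

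For the Borel case, let $p_d$ be the $d$th prime and put
$$\Gamma_d=SL_3(\mathbb Z)\times\bigoplus_\omega\mathbb Z/p_d\mathbb Z.$$
Let $E_d$ be the orbit relation on the free part of the shift action of $\Gamma_d$ on $2^{\Gamma_d}$. The usual product measure is ergodic and atomless.

We use Thomas's consequence of Popa's superrigidity theorem [20, Section 3]. Suppose that a Borel homomorphism from $E_d$ to the orbit relation of a free Borel action of a countable group $\Lambda$ sends no conull set into a single class. Then there is a homomorphism $\Gamma_d\to\Lambda$ with finite kernel.

There is no such homomorphism for $\Lambda=\Gamma_c$ with $c\ne d$, since $SL_3(\mathbb Z)$ has no infinite torsion subgroup. Thus every Borel homomorphism from $E_d$ to $E_c$ sends a conull set into one class. Put $F_c=\sum_{n\ge1}E_c^n$, a countable relation with $F_c^2\le F_c$. By ergodicity the same conclusion holds for homomorphisms from $E_d$ to $F_c$. Intersecting countably many conull sets, we obtain it for homomorphisms to $W_t$ whenever $d\notin t$.

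Now restrict a reduction $W_s\le\sum_jW_{t_j}$ to $\prod_{d\in s}E_d$, equipped with the product measure. Some summand $W_{t_j}$ has a preimage of positive measure. Suppose $d\in s\setminus t_j$. By Fubini's theorem we can fix all coordinates except the $d$th so that the section of this preimage has positive measure. The section is $E_d$-invariant, hence conull. By the preceding paragraph, the reduction sends a conull set into one class. This is impossible, because the classes of $E_d$ are countable. ∎

*Proof of Theorem 4.* That a given program is injective in all solutions is the validity of a first-order sentence. So (1) is a $\Sigma^0_1$ statement, and when it holds, ZF proves the program injective. Only finitely many base points and injections have to be chosen, and idemmultiple cardinals satisfy $nQ\le Q$. Hence (1) implies (2). Since $P(X)$ is nonempty, (2) implies (3).

Borel reductions induce injections between quotient sets. Running a program on representatives gives a Borel map that induces the corresponding very explicit function on the quotients. Hence (1) implies (4).

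For the converses, work in either setting of Lemma 1. For a family $\mathcal S$, let $W(\mathcal S)$ be the sum of $\aleph_0$ copies of each $W_s$ with $s\in\mathcal S$. This object is idemmultiple. By (ii), the objects
$$R\bigl(W(\mathcal S_1),\dots,W(\mathcal S_k)\bigr)\quad\text{and}\quad W\bigl(R(\mathcal S_1,\dots,\mathcal S_k)\bigr)$$
are each $\le$ the other, for every polynomial $R$. By (i) and (iii), $W(\mathcal S)\le W(\mathcal T)$ exactly when $\mathcal S\le\mathcal T$. In the symmetric extension, DC supplies the countably many choices needed here, and even a surjection from $W(\mathcal T)$ onto $W(\mathcal S)$ implies $\mathcal S\le\mathcal T$.

Thus any counterexample to statement (a) of Theorem 3 gives a counterexample to (4). It also gives a counterexample, in the symmetric extension, to the sentence in (3). By Theorem 3, then, (4) implies (1). If (3) holds, the forcing argument shows that ZFC proves (a), and therefore proves (1). Being $\Sigma^0_1$, statement (1) is then true. ∎

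## 5. Tilings

One could try to repair the algebra of Section 2 by adding Theorem 1 and further laws like it. No decidable calculus suffices, even for one fixed system. Let $\mathcal E_0$ consist of the following eight inequalities in twenty variables:
$$\begin{aligned}
G_0A&\le G_1A+J, &\qquad G_1A'&\le G_0A'+J',\\
H_0B&\le H_1B+K, & H_1B'&\le H_0B'+K',\\
AB&\le S, & A'B'&\le S',\\
SY&\le SC+SD, & S'Y'&\le S'C'+S'D'.
\end{aligned}$$

**Theorem 5.** *The pairs $(P,Q)$ that satisfy the equivalent conditions of Theorem 4 for $\mathcal E_0$ form a complete recursively enumerable set. It is also undecidable whether $P\le Q$ holds for all idemmultiple countable Borel equivalence relations satisfying $\mathcal E_0$.*

For idemmultiple cardinals, $L\le R$ is equivalent to $L+R=R$. So there are twenty-eight fixed polynomial equations in twenty infinite cardinals whose equational consequences are undecidable, both in ZF and in ZF+DC.

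The idea is to replace the two questions for each party in Theorem 1 by infinitely many. The unprimed and primed variables represent two parties, each holding a position in the plane. The first two rows advance the two coordinates, for the two parties alternately. The last two rows make each party name a tile for its position. Neither party can tell whether the other is at the same position or at a neighboring one.

The use of separated players to obtain undecidability goes back to Peterson and Reif [18]. Our alternating counters are close in spirit to Gimbert's construction for distributed games [11].

A *tile set* $T$ consists of tiles $0,\dots,r$, with $r\ge1$, and rules saying which tiles may stand immediately to the right of, or immediately above, which others. Call $(i,j,t,t')$ a *fault* in each of these cases:

- $(i,j)=(0,0)$ and $t\ne t'$;
- $(i,j)=(1,0)$ and $t$ may not stand to the right of $t'$;
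- $(i,j)=(0,1)$ and $t$ may not stand above $t'$.

Define
$$\begin{aligned}
P_T={}&G_0AA'\,H_0BB'\,(YY')^r,\\
Q_T={}&(JA'+J'A)\,H_0BB'\,(YY')^r+G_0AA'\,(KB'+K'B)\,(YY')^r\\
&+\sum_{\text{faults }(i,j,t,t')}G_iH_j\;S\,C^tD^{r-t}\;S'(C')^{t'}(D')^{r-t'}.
\end{aligned}$$

**Lemma 2.** *Statement* (b) *of Theorem 3 holds for $\mathcal E_0$, $P_T$ and $Q_T$ exactly when $T$ does not tile the plane. If $T$ has a doubly periodic tiling, then* (b) *fails in a finite solution.*

*Proof.* Suppose that, in some solution, a $P_T$-tuple
$$\vec x=(g_0,a_0,a'_0,\ h_0,b_0,b'_0,\ y_1,\dots,y_r,\ y'_1,\dots,y'_r)$$
is determined by no $Q_T$-tuple. We construct a tiling.

Starting from $(g_0,a_0,a_0')$, apply the two injections of the first row alternately, each time replacing the two elements used by the result. No result lies in $J$ or $J'$. Otherwise that result, the remaining member of the triple, and the untouched components of $\vec x$ would form a $Q_T$-tuple determining $\vec x$. We therefore obtain, for all $n\ge0$ and $i\in\{0,1\}$, triples
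$$(g_{2n+i},\,a_{n+i},\,a'_n)\in G_i\times A\times A',$$
each determining $(g_0,a_0,a'_0)$. The second row similarly gives triples $(h_{2m+j},b_{m+j},b'_m)$, each determining $(h_0,b_0,b'_0)$.

For a position $(n,m)$, let $s_0\in S$ be the image of $(a_n,b_m)$. For $l=1,\dots,r$, let $(s_l,z_l)$ be the image of $(s_{l-1},y_l)$. Let $\tau(n,m)$ be the number of $l$ for which $z_l\in C$. The tuple $\vec u(n,m)=(s_r,z_1,\dots,z_r)$ determines $a_n$, $b_m$ and all the $y_l$. Define $\tau'(n,m)$ and $\vec u\,'(n,m)$ in the same way from the primed elements.

For all $n,m\ge0$ and $i,j\in\{0,1\}$, the elements
$$g_{2n+i},\quad h_{2m+j},\quad \vec u(n+i,m+j),\quad \vec u\,'(n,m)$$
together determine $\vec x$. So they cannot be arranged into a $Q_T$-tuple, and
$$\bigl(i,\ j,\ \tau(n+i,m+j),\ \tau'(n,m)\bigr)$$
is never a fault. Taking $i=j=0$ gives $\tau=\tau'$. The other two kinds of fault then show that $\tau$ tiles a quadrant. By compactness, $T$ tiles the plane.

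Conversely, let $\tau$ be a tiling, regarded as a function on $(\mathbb Z/p\mathbb Z)^2$. In general we take $p=0$. If $\tau$ is doubly periodic, we take a common period $p\ge2$. We build a countable solution, finite in the second case, in which (b) fails.

Let $G_0,G_1,A,A'$ be copies of $\mathbb Z/p\mathbb Z$. The injections of the first row send
$$(n,n)\in G_0\times A\ \text{ to }\ (n,n+1)\in G_1\times A,$$
$$(n,n)\in G_1\times A'\ \text{ to }\ (n+1,n+1)\in G_0\times A'.$$
Let $J$ and $J'$ be the sets of the remaining pairs in $G_0\times A$ and $G_1\times A'$, respectively, and send each such pair to itself there. Treat the second row identically.

Let $S=A\times B$, with the identity as injection. Let $Y,C,D$ be copies of $\{1,\dots,r\}$. Send $(s,y)\in S\times Y$ to the same pair in $S\times C$ if $y\le\tau(s)$, and to the same pair in $S\times D$ otherwise. Treat the primed inequalities in the last two rows identically.

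Call the triples $(n,n+i,n)\in G_i\times A\times A'$ *regular*. We claim that the closure of an irregular triple $(n,\alpha,\alpha')$ contains no regular triple.

*Case 1: $n\in G_1$.* If $\alpha\ne n+1$, the three elements already form a closed set. If $\alpha=n+1$, then $\alpha'\ne n$. The closure adds $n\in G_0$ and $n\in A$, and it stops there because $n\in A'$ is missing. A regular triple through either of the two $G$-elements would need that missing element.

*Case 2: $n\in G_0$.* If $\alpha'\ne n$, the three elements form a closed set. If $\alpha'=n$, then $\alpha\ne n$. The closure adds $n-1\in G_1$ and $n-1\in A'$, and it stops there because $n\in A$ is missing. Again a regular triple would need that element.

This proves the claim. The same terminology and argument apply to $H_j\times B\times B'$.

Let $\vec x$ be the $P_T$-tuple whose first six components are $0$ and whose components in $Y$, and in $Y'$, are $1,\dots,r$. Both of its triples are regular. Suppose that a $Q_T$-tuple $\vec q$ determines $\vec x$.

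Replace each component of $\vec q$ lying in $J,J',K,K',S$ or $S'$ by the two elements of the pair that it is. This yields exactly one triple in some $G_i\times A\times A'$ and one in some $H_j\times B\times B'$. In these sorts, the closure of $\vec q$ is just the closure of the two triples. By the claim, both are regular.

A pair in $J,J',K$ or $K'$ is never part of a regular triple. So the tag of $\vec q$ belongs to a fault $(i,j,t,t')$. By regularity, its components in $S$ and $S'$ have the form $s=(n+i,m+j)$ and $s'=(n,m)$.

The closure of $\vec q$ contains no element of $S$ other than $s$. It can therefore contain $y\in Y$ only if $\vec q$ has the component $y\in C$, when $y\le\tau(s)$, or the component $y\in D$, when $y>\tau(s)$. All $r$ elements of $Y$ must be obtained, and $\vec q$ has only $r$ components in $C$ and $D$ together. Hence $t=\tau(s)$, and likewise $t'=\tau(s')$. Since $\tau$ is a tiling, $(i,j,t,t')$ is not a fault. This contradiction completes the proof. ∎

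*Proof of Theorem 5.* Condition (1) of Theorem 4 is recursively enumerable. The proofs of Theorems 3 and 4 show that it is equivalent to (b). So, by Lemma 2, it holds for $(P_T,Q_T)$ exactly when $T$ does not tile the plane. By Berger's theorem [3], the tile sets that do not tile the plane form a complete recursively enumerable set. This proves the first assertion.

If $T$ has no tiling, then $P_T\le Q_T$ holds for all idemmultiple Borel equivalence relations satisfying $\mathcal E_0$. If $T$ has a doubly periodic tiling, then Lemma 2 and Theorem 3 give a counterexample consisting of families of finite sets. For such families the relations $W(\mathcal S)$ are countable.

Gurevich and Koryakov [12] proved that no recursive set separates the tile sets with no tiling from those with a doubly periodic tiling. This proves the second assertion. ∎

## References

1. S. Abramsky and L. Hardy, *Logical Bell inequalities*, Phys. Rev. A **85** (2012), 062114.
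2. S. Adams and A. S. Kechris, *Linear algebraic groups and countable Borel equivalence relations*, J. Amer. Math. Soc. **13** (2000), 909–943.
3. R. Berger, *The Undecidability of the Domino Problem*, Memoirs Amer. Math. Soc. 66, 1966.
4. A. Blass, *Seven trees in one*, J. Pure Appl. Algebra **103** (1995), 1–21.
5. R. E. Bradford, *Cardinal addition and the axiom of choice*, Ann. Math. Logic **3** (1971), 111–196.
6. J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, *Proposed experiment to test local hidden-variable theories*, Phys. Rev. Lett. **23** (1969), 880–884.
7. F. G. Dorais, *Some cardinal arithmetic*, dorais.org/archives/1593.
8. E. Ellentuck, *The universal properties of Dedekind finite cardinals*, Ann. of Math. **82** (1965), 225–248.
9. M. Fiore and T. Leinster, *Objects of categories as complex numbers*, Adv. Math. **190** (2005), 264–277.
10. R. Gates, *On the generic solution to $P(X)\cong X$ in distributive categories*, J. Pure Appl. Algebra **125** (1998), 191–212.
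11. H. Gimbert, *Distributed asynchronous games with causal memory are undecidable*, Log. Methods Comput. Sci. **18** (2022), no. 3.
12. Yu. Gurevich and I. O. Koryakov, *Remarks on Berger's paper on the domino problem*, Siberian Math. J. **13** (1972), 319–321.
13. M. Harrison-Trainor and D. Kulshreshtha, *The logic of cardinality comparison without the axiom of choice*, arXiv:2211.03976.
14. T. Jech, *The Axiom of Choice*, North-Holland, 1973.
15. A. Karagila, *Preserving dependent choice*, Bull. Polish Acad. Sci. Math. **67** (2019), 19–29.
16. A. S. Kechris and H. L. Macdonald, *Borel equivalence relations and cardinal algebras*, Fund. Math. **235** (2016), 183–198.
17. A. Lindenbaum and A. Tarski, *Communication sur les recherches de la théorie des ensembles*, C. R. Soc. Sci. Lettres Varsovie, Cl. III **19** (1926), 299–330.
18. G. L. Peterson and J. H. Reif, *Multiple-person alternation*, 20th Annual Symposium on Foundations of Computer Science, IEEE, 1979, 348–363.
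19. S. Popescu and D. Rohrlich, *Quantum nonlocality as an axiom*, Found. Phys. **24** (1994), 379–385.
20. S. Thomas, *Popa superrigidity and countable Borel equivalence relations*, Ann. Pure Appl. Logic **158** (2009), 175–189.
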